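\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{theorem}[thm]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Scale invariance and the co-Hopf property]
{Scale invariance and the co-Hopf property for groups without amenable normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following Benjamini, an infinite finitely generated group is called scale-invariant if it has a descending chain of finite-index subgroups, all isomorphic to itself, with finite intersection. The known counterexamples to his conjecture that such groups are virtually nilpotent are built on abelian normal subgroups. We construct scale-invariant groups which are torsion-free and acylindrically hyperbolic, and so have no non-trivial amenable normal subgroup. We also show that the co-Hopf property is not a profinite invariant of finitely presented residually finite groups, answering a question of Baik and Jang.
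\end{abstract}

\maketitle

\section{Introduction}

By a {\it copy} of a group $G$ we mean a subgroup of finite index which is isomorphic to $G$. The group $G$ is {\it finitely co-Hopfian} if it has no proper copy, and {\it co-Hopfian} if it is isomorphic to no proper subgroup at all. An infinite finitely generated group $G$ is {\it scale-invariant} if it has a chain of copies $G\ge G^1\ge G^2\ge\cdots$ with finite intersection.

This notion is due to I.~Benjamini, who was motivated by renormalization in percolation theory and conjectured that scale-invariant groups are virtually nilpotent; see \cite[Problem 9.12]{Sa}. V.~Nekrashevych and G.~Pete \cite{NP} disproved the conjecture with lamplighter groups, solvable Baumslag--Solitar groups and the groups $\Z^d\rtimes\GL_d(\Z)$. In each of these, the copies are obtained by shrinking an abelian normal subgroup. Thus the following weak form of Benjamini's problem remains. Broader questions about the role of nilpotent groups are posed in \cite[Question 1.3]{vL} and after \cite[Question 1.8]{La21}.

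\begin{question}\label{q1}
Does every scale-invariant group have an infinite nilpotent, or at least amenable, normal subgroup?
\end{question}

Several results point to a positive answer. W.~van Limbeek \cite[\S 1.3]{vL} proved that $G$ is virtually abelian if the $G^i$ are normal. By C.~D.~Reid \cite{Re}, a single proper copy of a finitely generated group forces its profinite completion to have a non-trivial solvable normal subgroup (cf.~\cite[\S 3.3]{vL}). In negative curvature, M.~Sapir \cite[\S 9.2]{Sa} expected that non-elementary relatively hyperbolic groups are never scale-invariant. N.~Lazarovich \cite{La23} showed that non-elementary hyperbolic groups are even finitely co-Hopfian, and this was extended to many relatively hyperbolic groups in \cite{LRS}. In the other direction, \cite[Example 2.2]{vL} is a mapping torus of a free product which has proper copies; but the chain given there intersects in the whole free product.

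Reid's theorem also raises the issue of how much the profinite completion $\widehat G$ knows about the self-embeddings of $G$. H.~Baik and W.~Jang found two finitely generated residually finite groups with isomorphic profinite completions, exactly one of which is co-Hopfian. They left the finitely presented case open.

\begin{question}\label{q2} (cf.~\cite{BJ})
Among finitely presented residually finite groups, is the co-Hopf property determined by the profinite completion?
\end{question}

We answer both questions in the negative.

\begin{theorem}\label{thscale}
There is a torsion-free scale-invariant group which is acylindrically hyperbolic. In particular, each of its non-trivial normal subgroups contains a non-abelian free group. Moreover, every finitely generated group is a quotient of such a group. (See Theorem $\ref{thscale2}$ for further properties.)
\end{theorem}

\begin{theorem}\label{thprof}
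There are finitely presented residually finite groups $P\le H$ such that the inclusion induces an isomorphism $\widehat P\cong\widehat H$, the group $P$ is co-Hopfian, and $H$ is not even finitely co-Hopfian. (See Theorem $\ref{thprof2}$ for the groups.)
\end{theorem}

\begin{remark}
The group $G$ in Theorem \ref{thscale} is a finitely generated subgroup of an infinitely generated $C'(1/6)$ group. As in the construction of E.~Rips \cite{Ri}, and its uses in \cite{BW} and \cite{BJ}, long relators force an extra generator to conjugate $G$ into itself. The difficulty is to make infinitely many such copies coexist and separate all elements of $G$. For this we use the theorems of D.~Wise \cite{Wi} and I.~Agol \cite{Ag08}, \cite{Ag13} to find, at each finite stage, a new affine action which detects a prescribed element. A dilation of this action, of the kind used by D.~Epstein and M.~Shub \cite{ES} for flat manifolds, gives the next copy without disturbing the earlier ones. This is our key Lemma \ref{key}.

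For Theorem \ref{thprof} we use the fibre product method of V.~Platonov and O.~Tavgen \cite{PT}, as developed in \cite{BL} and \cite{BG}, over a group whose Schur multiplier is $\Z$ rather than $0$.
\end{remark}

In both theorems, the profinite completion of the group we construct has a non-trivial solvable normal subgroup which meets the group trivially. We do not claim that the group in Theorem \ref{thscale} is finitely presented or relatively hyperbolic, nor that its chain of copies comes from iterating a single endomorphism.

\section{Preliminary results}

\begin{setup}\label{facts}
A subgroup $D\le\Gamma$ is {\it commensurated} if $D\cap\gamma D\gamma^{-1}$ has finite index in both $D$ and $\gamma D\gamma^{-1}$ for all $\gamma\in\Gamma$. It is enough to check this for generators $\gamma$ of $\Gamma$.

Let $\Gamma$ be given by a $C'(1/6)$ presentation, not necessarily finite, in which no relator is a proper power. We need the following known facts.
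\begin{itemize}
\item[(1)] A non-empty reduced word representing $1$ is longer than half of some relator. The group $\Gamma$ is torsion-free, of cohomological dimension at most $2$ (cf.~\cite[Chapters III and V]{LS}).
\item[(2)] $\Gamma$ is either virtually cyclic or acylindrically hyperbolic \cite{GS}. An infinite commensurated subgroup of an acylindrically hyperbolic group is acylindrically hyperbolic, and hence contains a non-abelian free group \cite[Corollary 1.5]{Os}.
\item[(3)] If the presentation is finite, then $\Gamma$ is hyperbolic. Hence the centralizer of a non-trivial element is cyclic, and every non-abelian subgroup contains a non-abelian free group.
\item[(4)] If the presentation is finite, then a finite-index subgroup of $\Gamma$ embeds in a right-angled Artin group, by \cite{Wi}, \cite{Ag13} and \cite{HW}. So, by \cite{Ag08}, $\Gamma$ is virtually RFRS. In particular, there are finite-index subgroups $\Gamma^0\ge\Gamma^1\ge\cdots$ of $\Gamma$ with trivial intersection such that
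$$\Ker\big(\Gamma^i\to H_1(\Gamma^i,\Q)\big)\le\Gamma^{i+1}\quad\text{for all } i,$$
and $\Gamma$ is residually finite.
\end{itemize}
\end{setup}

To prove scale invariance, it suffices to treat one element at a time.

\begin{lemma}\label{criterion}
Let $G$ be an infinite finitely generated group. Suppose that every non-trivial element lies outside some copy of $G$. Then $G$ has a descending chain of copies with trivial intersection.
\end{lemma}

\begin{proof}
List the non-trivial elements as $g_1,g_2,\dots$ and set $G^0=G$. Suppose that the copy $G^{i-1}$ has been chosen. If $g_i\notin G^{i-1}$, set $G^i=G^{i-1}$. Otherwise, since $G^{i-1}\cong G$, there is a copy $G^i$ of $G^{i-1}$ which does not contain $g_i$.
\end{proof}

We now describe the relators to be used. Fix a finite set $S$ containing three distinct letters $a,b,c$, and let $F$ be the free group on $S$. Let $t_1,t_2,\dots$ be further letters.

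\begin{definition}\label{def}
A reduced word in $S$ is {\it tame} if it has no subword $a^{\pm4}$. For an integer $\ell\ge34$, a {\it word of level $\ell$} is a word
$$r=t^{\varepsilon}\,x\,t^{-\varepsilon}\,y\prod_{e=\ell+1}^{2\ell}\big(a^{e}\,w\,a^{-e}\,w\big),$$
with the product taken in increasing order of $e$, where
\begin{itemize}
\item $t$ is one of the $t_i$, and $\varepsilon=\pm1$;
\item $x$ and $y$ are tame, $x$ is non-empty, and $y$ does not end in $a^{\pm1}$;
\item $w$ is a non-empty reduced word in $b,c$;
\item $|x|+|y|+|w|+2\le\ell$.
\end{itemize}
A set of such words is {\it admissible} if the intervals $(\ell,2\ell]$ attached to its members are pairwise disjoint.
\end{definition}

\begin{lemma}\label{sc}
An admissible set satisfies $C'(1/6)$ and contains no proper power. A word of level $\ell$ has length greater than $2\ell^2$.
\end{lemma}

\begin{proof}
A word $r$ of level $\ell$ is cyclically reduced as written. Call a maximal subword $a^e$ with $|e|\ge4$ of a cyclic word a {\it block}. The blocks of $r$ are the $a^{\pm e}$ with $\ell<e\le2\ell$, and each occurs exactly once. The same holds for $r^{-1}$. So $r$ is not a proper power, and $|r|>2\ell^2$. The gaps between consecutive blocks have length at most $\ell$.

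Say that a block is {\it interior} to a subword $p$ if $p$ contains the block and both adjacent letters. Suppose that a subword $p$ of the cyclic word $r^{\pm1}$ has three interior blocks. Their exponents determine the member $r$ of the admissible set. Two consecutive ones have exponents of different absolute values. Such a pair of exponents is of the form
$$(-e,e+1)\ \text{ or }\ (-2\ell,\ell+1)\quad\text{in } r,$$
$$(-e-1,e)\ \text{ or }\ (-\ell-1,2\ell)\quad\text{in } r^{-1}.$$
As $\ell>2$, the two lists are disjoint. Hence $p$ occurs in only one of the cyclic words $r$, $r^{-1}$, and in only one position. So $p$ is not a piece.

Thus a piece of $r^{\pm1}$ has at most two interior blocks, and so is covered by four consecutive blocks and the three gaps between them. Its length is at most $8\ell+3\ell<\ell^2/3<|r|/6$.
\end{proof}

\begin{lemma}\label{tame}
Let $K$ be a normal subgroup of $F$ containing a non-empty reduced word $w$ in $b,c$.
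\begin{itemize}
\item[(1)] Every coset of $K$ contains a reduced word which has no subword $a^{\pm2}$ and does not end in $a^{\pm1}$.
\item[(2)] Every finite-index subgroup $F'\le F$ containing $K$ is generated by finitely many tame words.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take any reduced word in the coset. Insert $w$ between any two consecutive letters from $\{a,a^{-1}\}$, and append $w$ if the last letter is $a^{\pm1}$. The result is reduced and lies in the same coset.

(2) Choose a right transversal $U\ni1$ for $F'$ consisting of words as in (1). By Schreier's lemma, $F'$ is generated by those $us{u'}^{-1}$, with $u,u'\in U$ and $s\in S$, which lie in $F'$. The reduced form of such an element consists of an initial segment of $u$, possibly the letter $s$, and a final segment of ${u'}^{-1}$. So it is tame.
\end{proof}

The next lemma is the standard tool behind \cite{PT}, \cite{BL} and \cite{BG}. We include its short proof.

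\begin{lemma}\label{dense}
Let $K$ be a finitely generated normal subgroup of a group $H$. Suppose that $E=H/K$ has no non-trivial finite quotient and that $H_1(E,\Z)=H_2(E,\Z)=0$. Then $\widehat K\to\widehat H$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is surjective since $E$ has no non-trivial finite quotient. Let $K_0$ be a characteristic subgroup of finite index in $K$; such subgroups are cofinal because $K$ is finitely generated. The centralizer of $K/K_0$ in $H/K_0$ has finite index, so it maps onto $E$. It is a central extension of $E$, which splits by the assumption on homology. Hence $H/K_0\cong K/K_0\times E$, and $K\to K/K_0$ extends to $H$. This gives injectivity.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Gamma$ be a torsion-free hyperbolic group, and $N\ne1$ a finitely generated normal subgroup such that $\Gamma/N$ is not virtually cyclic. Then $N$ is non-abelian, $\Gamma$ is co-Hopfian, and $\Out(\Gamma)$ is finite.
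\end{lemma}

\begin{proof}
The group $\Gamma$ is non-elementary, so its non-trivial normal subgroups are non-abelian. A non-elementary torsion-free hyperbolic group is co-Hopfian if it is freely indecomposable \cite{Se}, and has finite outer automorphism group if it splits over no trivial or infinite cyclic subgroup (\cite{Pa} and \cite{BF}).

Suppose that $\Gamma$ splits over such a subgroup $C$, and let $T$ be the Bass--Serre tree, on which $\Gamma$ acts minimally. If $N$ fixes a vertex, then it acts trivially on $T$ by minimality. So $N\le C$, which is impossible. Otherwise $N$, being finitely generated, has a unique minimal invariant subtree and acts cocompactly on it. This subtree is $\Gamma$-invariant, hence equal to $T$. So $N$ has finitely many orbits of edges, that is, $NC$ has finite index in $\Gamma$. Then $\Gamma/N$ is virtually cyclic, a contradiction.
\end{proof}

\section{Proof of Theorems}

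Theorems \ref{thscale} and \ref{thprof} are contained in Theorems \ref{thscale2} and \ref{thprof2} below. We start by producing affine actions.

\begin{lemma}\label{affine}
Let $\Gamma$ have a finite $C'(1/6)$ presentation without proper powers. Let $D\le\Gamma$ be commensurated and $1\ne z\in D$. Then there is an affine action $\rho$ of $\Gamma$ on a finite-dimensional $\Q$-vector space $V$ such that:
\begin{itemize}
\item[(1)] the linear parts of $\rho(\Gamma)$ form a finite group;
\item[(2)] the translations contained in $\rho(D)$ span $V$;
\item[(3)] $\rho(z)\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
In the notation of \ref{facts} (4), some positive power of $z$ lies in $\Gamma^i\setminus\Gamma^{i+1}$ for some $i$. It then has non-zero class in $H_1(\Gamma^i,\Q)$. Let $\Gamma'$ be the normal core of $\Gamma^i$ in $\Gamma$. A further power $z^q$ lies in $\Gamma'$, and its class in $H_1(\Gamma',\Q)$ is non-zero, since its image in $H_1(\Gamma^i,\Q)$ is.

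The finite group $\Gamma/\Gamma'$ acts on $H_1(\Gamma',\Q)$ by conjugation. Let $V$ be the subspace spanned by the classes of the elements of $D\cap\Gamma'$. For $d\in D\cap\Gamma'$ and $\gamma\in\Gamma$, a positive power of $\gamma d\gamma^{-1}$ lies in $D\cap\Gamma'$, because $D$ is commensurated. So $V$ is invariant. By Maschke's theorem there is an equivariant projection onto $V$, and we obtain an equivariant homomorphism
$$\beta:\Gamma'\to H_1(\Gamma',\Q)\to V .$$
The exact sequence
$$H^1(\Gamma,V)\to\Hom(\Gamma',V)^{\Gamma/\Gamma'}\to H^2(\Gamma/\Gamma',V)=0$$
shows that $\beta$ extends to a cocycle $\beta:\Gamma\to V$. Set $\rho(\gamma)v=\gamma v+\beta(\gamma)$. Each element of $D\cap\Gamma'$ acts as the translation by its own class. All three assertions follow.
\end{proof}

The next lemma is the key step. It creates a new copy of $G$ which is invisible to a given homomorphism $\pi$.

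\begin{lemma}\label{key}
Let $\Gamma$ be as in Lemma $\ref{affine}$, let $G\le\Gamma$ be commensurated, and let $1\ne g\in G$. Let $\pi:\Gamma\to A$ be a homomorphism such that $G\cap\Ker\pi$ is non-abelian. Extend $\pi$ to the free product $\Gamma*\langle t\rangle$ by $\pi(t)=1$. Then there is a homomorphism $\rho$ from $\Gamma*\langle t\rangle$ to a virtually solvable group such that, with $\theta=(\pi,\rho)$:
\begin{itemize}
\item[(1)] $\theta(tGt^{-1})$ is a finite-index subgroup of $\theta(G)$;
\item[(2)] $\rho(g)\notin\rho(tGt^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $D=G\cap\Ker\pi$ is normal in $G$ and commensurated in $\Gamma$. As the centralizer of $g$ is cyclic, there is $d\in D$ with $z=[g,d]\ne1$. Note that $z\in D$. Let $\rho$ and $V$ be given by Lemma \ref{affine}. Since $\rho(z)\ne1$, we have $\rho(g)\ne1$. After moving the origin, we may assume that $\rho(g)$ does not fix $0$. Write
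$$\rho(\gamma)v=\lambda(\gamma)v+\beta(\gamma)\qquad(\gamma\in\Gamma),$$
so that $\lambda(\Gamma)$ is finite and $\beta(g)\ne0$.

Let $\Lambda\le V$ be the additive group generated by $\beta(\Gamma)$. By the cocycle identity, it lies in the group generated by the $\lambda(\Gamma)$-orbits of the values of $\beta$ on a finite generating set. So $\Lambda$ is finitely generated. Let $L\le\Lambda$ be the group of vectors $v$ such that the translation by $v$ lies in $\rho(D)$. As $L$ spans $V$, it has finite index in $\Lambda$. Choose an integer $m\ge2$ with
$$m\equiv1\pmod{[\Lambda:L]},\qquad\beta(g)\notin m\Lambda,$$
and let $\rho(t)$ be multiplication by $m$. The image of $\Gamma*\langle t\rangle$ under $\rho$ is virtually metabelian.

For $\gamma\in G$ we have
$$(*)\hskip1pc\rho(t\gamma t^{-1})v=\lambda(\gamma)v+m\beta(\gamma).$$
So every element of $\rho(tGt^{-1})$ sends $0$ into $m\Lambda$, whereas $\rho(g)$ does not. This proves (2).

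For $v\in L$, let $\tau_v$ be the pair consisting of $1\in A$ and the translation by $v$. Then $\tau_v\in\theta(G)$, because $D\le G\cap\Ker\pi$. By $(*)$,
$$\theta(t\gamma t^{-1})=\tau_{(m-1)\beta(\gamma)}\,\theta(\gamma),\qquad\text{where }(m-1)\beta(\gamma)\in L .$$
Hence $\theta(tGt^{-1})\le\theta(G)$, and $\theta(G)$ is the union of the cosets $\tau_v\,\theta(tGt^{-1})$ with $v\in L$. Finally, $\tau_{mv}=\theta(t)\tau_v\theta(t)^{-1}$ lies in $\theta(tGt^{-1})$ for all $v\in L$. So there are at most $[L:mL]$ such cosets. This proves (1).
\end{proof}

We can now prove Theorem \ref{thscale}, in the following more detailed form.

\begin{theorem}\label{thscale2}
Let $Q$ be a group generated by $d\ge0$ elements, and let $n\ge1$. Then there is a group $G$, generated by a set $S$ of $d+3$ elements, such that:
\begin{itemize}
\item[(1)] $G$ has a descending chain of copies with trivial intersection;
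\item[(2)] $G$ is acylindrically hyperbolic, and every non-trivial normal subgroup contains a non-abelian free group;
\item[(3)] $G$ is torsion-free, of cohomological dimension at most $2$, and any two commuting elements generate a cyclic group;
\item[(4)] $G$ maps onto $Q$;
\item[(5)] no non-empty reduced word in $S$ of length at most $n$ is trivial in $G$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S=\{a,b,c,s_1,\dots,s_d\}$. Let $\rho_0:F\to Q$ kill $a,b,c$ and send the $s_i$ to generators of $Q$. List the elements of $F$ as $g_1,g_2,\dots$.

We construct finite admissible sets $\emptyset=R_0\subset R_1\subset\cdots$, all of whose levels are at least $n$, and groups
$$\Gamma_k=\langle S,t_1,\dots,t_k\mid R_k\rangle .$$
Let $G_k$ be the image of $F$ in $\Gamma_k$. For each $k\ge1$ we shall arrange the following.
\begin{itemize}
\item[(i)] $t_kG_kt_k^{-1}$ is a finite-index subgroup of $G_k$.
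\item[(ii)] The homomorphisms $\rho_0,\dots,\rho_{k-1}$, already defined on $\Gamma_{k-1}$, induce homomorphisms on $\Gamma_k$ which send $t_k$ to $1$.
\item[(iii)] There is a homomorphism $\rho_k$ from $\Gamma_k$ to a virtually solvable group such that $\rho_k(g_k)\notin\rho_k(t_kG_kt_k^{-1})$, unless $g_k$ is trivial in $\Gamma_{k-1}$.
\end{itemize}

Suppose that $\Gamma_{k-1}$ has been constructed. By Lemma \ref{sc}, the facts in \ref{facts} apply to it. Property (i) passes to homomorphic images, so every generator of $\Gamma_{k-1}$ conjugates $G_{k-1}$ to a finite-index subgroup of itself. Hence $G_{k-1}$ is commensurated in $\Gamma_{k-1}$.

Put $\pi=(\rho_0,\dots,\rho_{k-1})$. By \ref{facts} (1), $b$ and $c$ do not commute in $\Gamma_{k-1}$. So $\langle b,c\rangle$ contains a non-abelian free group. Its image under $\pi$ is virtually solvable, because $\rho_0$ kills $b$ and $c$. It follows that $G_{k-1}\cap\Ker\pi$ is non-abelian. Apply Lemma \ref{key} to $G_{k-1}\le\Gamma_{k-1}$, with $t=t_k$ and $g=g_k$; if $g_k$ is trivial in $\Gamma_{k-1}$, take $g=a$ instead. We obtain homomorphisms $\rho_k$ and $\theta=(\pi,\rho_k)$ on $\Gamma_{k-1}*\langle t\rangle$. Set
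$$K=\{x\in F\mid\theta(x)=1\},\qquad F'=\{x\in F\mid\theta(x)\in\theta(tG_{k-1}t^{-1})\}.$$
By Lemma \ref{key} (1), $F'$ has finite index in $F$, and it contains $K$. As $\theta(\langle b,c\rangle)$ is virtually solvable, $K$ contains a non-empty reduced word $w$ in $b,c$. By Lemma \ref{tame} (2), $F'$ has a finite generating set $S'$ consisting of non-empty tame words.

Consider the finitely many words
$$t\,x\,t^{-1}\quad(x\in S),\qquad t^{-1}x\,t\quad(x\in S').$$
Each of them is sent by $\theta$ into $\theta(G_{k-1})$: those of the first kind by Lemma \ref{key} (1), and those of the second kind by the definition of $F'$. So for each such word $t^{\varepsilon}xt^{-\varepsilon}$, Lemma \ref{tame} (1) gives a tame word $y$, not ending in $a^{\pm1}$, with $\theta(t^{\varepsilon}xt^{-\varepsilon}y)=1$. Using these $t,\varepsilon,x,y,w$, form a word $r$ as in Definition \ref{def}. Choose the levels one after another, each so large that the conditions of Definition \ref{def} hold and the resulting set is admissible, and at least $n$. Let $R_k$ be the union of $R_{k-1}$ and these new words.

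Since $w\in K$ and $K$ is normal in $F$, we have $\theta(r)=1$ for every new relator $r$. Hence $\theta$ factors through $\Gamma_k$. This gives (ii), and (iii) follows from Lemma \ref{key} (2). In $\Gamma_k$, the relators of the first kind say that $tG_kt^{-1}\le G_k$. Those of the second kind say that $tG_kt^{-1}$ contains the image of $F'$, which has finite index in $G_k$. This gives (i) and completes the induction.

Now let
$$\Gamma_\infty=\Big\langle S,t_1,t_2,\dots\ \Big|\ \bigcup_kR_k\Big\rangle=\varinjlim\Gamma_k,$$
and let $G$ be the image of $F$ in $\Gamma_\infty$. This presentation is again admissible. By \ref{facts} (1), assertion (5) holds, $G$ is non-abelian, and both $\Gamma_\infty$ and $G$ are torsion-free of cohomological dimension at most $2$. If two words in $S$ commute in $G$, then they commute in some $\Gamma_k$, where they generate a cyclic group. This proves (3). By (ii), each $\rho_k$ is defined on $\Gamma_\infty$. In particular, $\rho_0$ gives (4).

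By (i), each $t_kGt_k^{-1}$ is a copy of $G$. A non-trivial element of $G$ is represented by some $g_k$, which is then non-trivial in $\Gamma_{k-1}$. By (iii), this element lies outside $t_kGt_k^{-1}$. So Lemma \ref{criterion} gives (1).

Finally, $\Gamma_\infty$ is torsion-free and non-abelian, so it is not virtually cyclic. Its subgroup $G$ is infinite, and commensurated by (i). By \ref{facts} (2), $G$ is acylindrically hyperbolic. A non-trivial normal subgroup of $G$ is infinite, so a second application of \ref{facts} (2) completes the proof of (2).
\end{proof}

\begin{remark}
Taking $d=0$ and letting $n$ grow, we see that the free group of rank three is a limit of scale-invariant groups in the space of marked groups.
\end{remark}

\begin{setup}\label{groups}
We turn to Theorem \ref{thprof}, and first define the groups.
\begin{itemize}
\item[(1)] Let $J$ be Higman's four-generator group. It is infinite, has no non-trivial finite quotient \cite{Hi}, and has a finite acyclic classifying space \cite{DV}. Let $B=J*_{\Z}J$ be its double along an infinite cyclic subgroup. Then $B$ is infinite, has a finite classifying space, and has no non-trivial finite quotient. The Mayer--Vietoris sequence gives $H_1(B,\Z)=0$ and $H_2(B,\Z)\cong\Z$.
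\item[(2)] Let $1\to Z\to E\to B\to1$ be the universal central extension. Thus $Z\cong\Z$, the group $E$ is finitely presented, and $H_1(E,\Z)=H_2(E,\Z)=0$. A finite quotient of $E$ equals the image of $Z$, so it is abelian and hence trivial.
\item[(3)] By \cite{Ri}, there is a surjection $\pi:\Gamma\to E$ with finitely generated kernel $N_0$, where $\Gamma$ has a finite $C'(1/6)$ presentation without proper powers. The subgroup $N=\pi^{-1}(Z)$ is finitely generated and non-trivial, and $\Gamma/N=B$.
\item[(4)] Set
$$P=\{(x,y)\in\Gamma\times\Gamma\mid xN=yN\},\qquad H=\Gamma\times\Gamma\times Z .$$
Since $Z$ is central in $E$, the formula $u(x,y)=(x,y,\pi(x)^{-1}\pi(y))$ defines an injective homomorphism $u:P\to H$.
\end{itemize}
\end{setup}

\begin{theorem}\label{thprof2}
The groups $P$ and $H$ of $\ref{groups}$ are finitely presented and residually finite, and $u$ induces an isomorphism $\widehat P\to\widehat H$. The group $P$ is co-Hopfian, while $H$ has a copy of every finite index.
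\end{theorem}

\begin{proof}
Both groups are residually finite by \ref{facts} (4). The remaining assertions about $H$ alone are clear. The 1-2-3 theorem of \cite{BBMS} says that the fibre product $P$ is finitely presented whenever $N$ is finitely generated, $\Gamma$ is finitely presented and $\Gamma/N$ is of type $F_3$. These conditions hold here.

Consider the surjective homomorphism
$$\psi:H\to E\times E,\qquad\psi(x,y,z)=(\pi(x)z,\pi(y)).$$
Its kernel $K$ is isomorphic to $N\times N_0$, so it is finitely generated. The preimage of the diagonal is $u(P)$. Thus $H/K\cong E\times E$ and $u(P)/K\cong E$. Both quotients satisfy the hypotheses of Lemma \ref{dense}, the first by the K\"unneth formula. So $\widehat K\to\widehat H$ and $\widehat K\to\widehat{u(P)}$ are isomorphisms, and hence so is $\widehat P\to\widehat H$.

It remains to show that every injective homomorphism $f:P\to P$ is surjective. The group $B$ is not virtually cyclic, so Lemma \ref{rigid} applies to $N\le\Gamma$. By \ref{facts} (3), every non-abelian subgroup of $\Gamma$ has trivial centralizer.

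Let $p_1,p_2:P\to\Gamma$ be the two projections, which are surjective. The non-abelian subgroups
$$N_1=N\times1=\Ker p_2,\qquad N_2=1\times N=\Ker p_1$$
commute with each other. As $f$ is injective, $p_if(N_1)$ is non-abelian for some $i$. After composing $f$ with the automorphism of $P$ exchanging the coordinates, we may assume that $i=1$. Then $p_1f(N_2)=1$. So $p_2f$ is injective on $N_2$, and this in turn forces $p_2f(N_1)=1$. Therefore
$$f(x,y)=(\alpha_1(x),\alpha_2(y))$$
for some endomorphisms $\alpha_1,\alpha_2$ of $\Gamma$. Each $\alpha_i$ is injective on $N$. So the normal subgroup $\Ker\alpha_i$ centralizes $N$, and is trivial.

By Lemma \ref{rigid}, the $\alpha_i$ are automorphisms, and for some $q\ge1$ the map $f^q$ is conjugation by an element $(g,h)\in\Gamma\times\Gamma$. This conjugation sends the diagonal of $\Gamma\times\Gamma$ into $P$. So $g$ and $h$ induce the same inner automorphism of $B$. It follows that $(g,h)$ normalizes $P$. Hence $f^q$ is surjective, and so is $f$.
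\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag08} I.~Agol, Criteria for virtual fibering, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{Ag13} I.~Agol, The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves and J.~Manning), Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{BJ} H.~Baik and W.~Jang, Co-Hopfianity is not a profinite property, {\tt arXiv:2603.04197}.

\bibitem{BL} H.~Bass and A.~Lubotzky, Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture, Ann. of Math. (2) \textbf{151} (2000), 1151--1173.

\bibitem{BBMS} G.~Baumslag, M.~R.~Bridson, C.~F.~Miller III and H.~Short, Fibre products, non-positive curvature, and decision problems, Comment. Math. Helv. \textbf{75} (2000), 457--477.

\bibitem{BF} M.~Bestvina and M.~Feighn, Stable actions of groups on real trees, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem{BG} M.~R.~Bridson and F.~J.~Grunewald, Grothendieck's problems concerning profinite completions and representations of groups, Ann. of Math. (2) \textbf{160} (2004), 359--373.

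\bibitem{BW} I.~Bumagin and D.~T.~Wise, Every group is an outer automorphism group of a finitely generated group, J. Pure Appl. Algebra \textbf{200} (2005), 137--147.

\bibitem{DV} E.~Dyer and A.~T.~Vasquez, Some small aspherical spaces, J. Austral. Math. Soc. \textbf{16} (1973), 332--352.

\bibitem{ES} D.~Epstein and M.~Shub, Expanding endomorphisms of flat manifolds, Topology \textbf{7} (1968), 139--141.

\bibitem{GS} D.~Gruber and A.~Sisto, Infinitely presented graphical small cancellation groups are acylindrically hyperbolic, Ann. Inst. Fourier \textbf{68} (2018), 2501--2552.

\bibitem{HW} F.~Haglund and D.~T.~Wise, Special cube complexes, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Hi} G.~Higman, A finitely generated infinite simple group, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem{La21} N.~Lazarovich, Volume vs. complexity of hyperbolic groups, {\tt arXiv:2107.13250}.

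\bibitem{La23} N.~Lazarovich, Finite index rigidity of hyperbolic groups, {\tt arXiv:2302.04484}.

\bibitem{LRS} N.~Lazarovich, G.~Rahamim and A.~Sisto, Finite index rigidity of relatively hyperbolic groups, {\tt arXiv:2509.04323}.

\bibitem{vL} W.~van Limbeek, Structure of normally and finitely non-co-Hopfian groups, Groups Geom. Dyn. \textbf{15} (2021), 465--489. (Numbering as in {\tt arXiv:1710.02179}.)

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, Combinatorial group theory, Springer, 1977.

\bibitem{NP} V.~Nekrashevych and G.~Pete, Scale-invariant groups, Groups Geom. Dyn. \textbf{5} (2011), 139--167.

\bibitem{Os} D.~Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Pa} F.~Paulin, Outer automorphisms of hyperbolic groups and small actions on $\mathbb{R}$-trees, in: Arboreal group theory, 331--343, Math. Sci. Res. Inst. Publ. \textbf{19}, Springer, 1991.

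\bibitem{PT} V.~P.~Platonov and O.~I.~Tavgen, Grothendieck's problem on profinite completions and representations of groups, $K$-Theory \textbf{4} (1990), 89--101.

\bibitem{Re} C.~D.~Reid, Endomorphisms of profinite groups, Groups Geom. Dyn. \textbf{8} (2014), 553--564.

\bibitem{Ri} E.~Rips, Subgroups of small cancellation groups, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{Sa} M.~Sapir, Some group theory problems, Internat. J. Algebra Comput. \textbf{17} (2007), 1189--1214.

\bibitem{Se} Z.~Sela, Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups. II, Geom. Funct. Anal. \textbf{7} (1997), 561--593.

\bibitem{Wi} D.~T.~Wise, Cubulating small cancellation groups, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\end{thebibliography}
\end{document}
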